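\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\smallskip\noindent(#1)\ }
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Radical membership via $p$-elements for a fixed prime $p$}
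\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest and Levy proved that an element of a finite group lies in the solvable radical if it generates a solvable subgroup with every element of odd prime power order. We show that it suffices to test the $3$-elements and the $5$-elements, or else the $2$-elements and the $3$-elements, and we determine all sets of primes that can be used in this way. This follows from a criterion for a single prime: for $p\ge5$, an element $x$ lies in the $p$-solvable radical if and only if $\gen{x,y}$ is $p$-solvable for every $p$-element $y$. For $p=2$ and $p=3$ we find exactly which composition factors must be excluded.
\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$ and a prime $p$, write $R(G)$ for the largest solvable normal subgroup and $R_p(G)$ for the largest $p$-solvable normal subgroup of $G$. By the Feit--Thompson theorem $R_2(G)=R(G)$. Guest and Levy \cite{GuLev} proved that $x\in R(G)$ if $\gen{x,y}$ is solvable for all $p$-elements $y$ and all odd primes $p$, and that the $2$-elements suffice when $x$ has odd order. Our first theorem treats each prime separately, with no condition on $x$.

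\begin{theorem}\label{T1}
Let $p$ be a prime and $G$ a finite group. If $p=3$, assume that none of $A_5,A_6,A_7,A_8$ is a composition factor of $G$. If $p=2$, assume that no nonabelian composition factor of $G$ has abelian Sylow $2$-subgroups. Then an element $x\in G$ lies in $R_p(G)$ if and only if $\gen{x,y}$ is $p$-solvable for every $p$-element $y\in G$.
\end{theorem}

There is no hypothesis when $p\ge5$. The hypotheses for $p\le3$ are sharp, since each excluded simple group is the socle of a counterexample (Theorem \ref{AS}).

Say that a set $\pi$ of primes \emph{detects the radical} if the following holds in every finite group $G$: an element $x$ lies in $R(G)$ whenever $\gen{x,y}$ is solvable for all $p\in\pi$ and all $p$-elements $y\in G$. The main theorem of \cite{GuLev} says that the odd primes detect the radical. We determine all such sets.

\begin{theorem}\label{T2}
A set $\pi$ of primes detects the radical if and only if\\
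\emph{(i)} $\pi$ contains $2$ or $5$;\\
\emph{(ii)} every nonabelian finite simple group has order divisible by a prime in $\pi$; and\\
\emph{(iii)} every such group with abelian Sylow $2$-subgroups has order divisible by an odd prime in $\pi$.
\end{theorem}

\begin{corollary}\label{C3}
The sets $\{3,5\}$ and $\{2,3\}$ detect the radical, and so does the set of all primes $p\ge5$. A finite set of primes detects the radical if and only if it contains $\{3,5\}$ or $\{2,3\}$.
\end{corollary}

\begin{proof}
The only nonabelian simple groups of order prime to $3$ are the Suzuki groups. These have order divisible by $5$ and nonabelian Sylow $2$-subgroups. By Burnside's theorem every nonabelian simple group has a prime divisor $p\ge5$. This gives the first assertion. Let $\pi$ be finite with $3\notin\pi$, and let $f$ be a prime larger than all members of $\pi$. Every prime divisor of $2^{2f}-1$ other than $3$ exceeds $f$, so (iii) fails for $\mathrm{PSL}_2(2^f)$. Now apply (i).
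\end{proof}

Section \ref{S2} places these results among earlier criteria. Section \ref{S3} contains notation, quoted results and some lemmas. In Section \ref{S4} we deduce Theorems \ref{T1} and \ref{T2} from a theorem on almost simple groups, which is proved in Section \ref{S5}.

\section{Earlier criteria and related results}\label{S2}

(a) \emph{Criteria for solvability.} Thompson \cite{Th} showed that $G$ is solvable if all its $2$-generator subgroups are, and Flavell \cite{Fl95} gave a direct proof. For refinements see \cite{DGHP,TV}, and for a characterization of $p$-solvable groups see \cite{Fl97}.

(b) \emph{Criteria for membership of $R(G)$.}

(b1) Guralnick, Kunyavskii, Plotkin and Shalev \cite{GKPS} proved that $x\in R(G)$ if $\gen{x,y}$ is solvable for all $y\in G$.

(b2) If $x$ has prime order at least $5$, it suffices to let $y$ run over the conjugates of $x$. This is due to Guest \cite{Guest} and to Gordeev, Grunewald, Kunyavskii and Plotkin \cite{GGKP}. Tong-Viet \cite[Theorem 5.1]{TV} gave a conditional criterion for the same elements.

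(b3) For arbitrary $x$, the strongest earlier results that we know are those of Guest and Levy \cite{GuLev} stated above.

(c) \emph{Related results.} Criteria for membership of $O_p(G)$ involving elements of prime power order appear in \cite{GTT}. The papers \cite{BrG,BuGu} study generation of a simple group by a given element and a whole Sylow subgroup. In our setting only a cyclic $p$-subgroup is available.

Like (b1)--(b3), our proofs depend on the classification of finite simple groups. The descent to Levi subgroups and to centralizers of automorphisms follows \cite{GS,Guest,GuLev}. For a fixed prime $p$ this descent stops when no suitable subgroup has order divisible by $p$. We treat most of the resulting cases by two character-theoretic lemmas. One is Gow's theorem \cite{Gow}, slightly extended. The other, Lemma \ref{cyc}, uses the principal block; Guralnick and Robinson \cite{GR} treated a commutator condition for cyclic Sylow subgroups in a similar spirit. We use published data on small groups, but no new machine computation.

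\section{Notation and background results}\label{S3}

\subsection{Notation}
All groups are finite, and $o(x)$ is the order of $x$. An element $x\in G$ is \emph{$p$-radical} in $G$ if $\gen{x,y}$ is $p$-solvable for every $p$-element $y\in G$. This property passes to subgroups containing $x$. It also passes to quotients, since $p$-elements lift to $p$-elements.

We follow \cite{GLS} for groups of Lie type and their automorphisms, and \cite{Atlas} for conjugacy classes and subgroups of small groups. We write $\LL_n^+(q)=\LL_n(q)=\mathrm{PSL}_n(q)$ and $\LL_n^-(q)=\UU_n(q)=\mathrm{PSU}_n(q)$. The characteristic of $\F_q$ is $\ell$, the Weyl group of the ambient algebraic group is $W$, and the natural module of a classical group is $V$, of dimension $n$. Among isomorphic groups we use the descriptions $\LL_2(4)$ for $A_5$, $\LL_2(9)$ for $A_6$ and $\Sp_4(2)'$, $\LL_2(7)$ for $\LL_3(2)$, $\LL_2(8)$ for ${}^2G_2(3)'$, $\UU_3(3)$ for $G_2(2)'$, $\PSp_4(3)$ for $\UU_4(2)$, and $A_8$ for $\LL_4(2)$. The Tits group ${}^2F_4(2)'$ is treated with the sporadic groups.

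\subsection{Background results}

\subsubsection{Results on generation}

\begin{theorem}[{\cite[Theorem 2]{GuLev}}]\label{GL}
A $2$-radical element of odd prime order in $G$ lies in $R(G)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem A*]{Guest}}]\label{Gu}
Let $G$ be almost simple with socle $S$, and let $x\in G$ have odd prime order. Then $\gen{x,x^g}$ is nonsolvable for some $g\in G$, unless $o(x)=3$ and $x$ is a long root element of a group of Lie type over $\F_3$, a short root element of $G_2(3)$, or a pseudoreflection with $S\cong\UU_n(2)$.
\end{theorem}

\begin{lemma}[\cite{BrG}]\label{BG}
\emph{(i)} A conjugacy class that generates $G$ is not contained in the union of two proper subgroups.\\
\emph{(ii)} If $S$ is one of the $26$ sporadic groups and $p,r$ are prime divisors of $|S|$, possibly equal, then $S$ is generated by some Sylow $p$-subgroup and some Sylow $r$-subgroup.
\end{lemma}

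\subsubsection{Results on automorphisms}

\begin{lemma}[{\cite[Lemmas 2.1 and 2.2]{GS}}]\label{GS}
Let $S$ be simple of Lie type, of twisted rank at least $2$, and let $1\ne x\in\Inndiag(S)$.\\
\emph{(i)} If $x$ is unipotent and $P_1\ne P_2$ are maximal parabolic subgroups over one Borel subgroup, then a conjugate of $x$ lies in $P_i\setminus O_\ell(P_i)$ for some $i$.\\
\emph{(ii)} If $x$ is semisimple and lies in a proper parabolic subgroup, then a conjugate of $x$ lies in a Levi complement of a maximal parabolic subgroup and centralizes none of its (possibly solvable) components.
\end{lemma}

A semisimple element lying in no proper parabolic subgroup is called \emph{elliptic}. By the Borel--Tits theorem its centralizer has order prime to $\ell$, so it is regular.

\begin{lemma}\label{conj}
Let $S$ be simple and let $x\in\Aut(S)\setminus S$ have prime order $r$.\\
\emph{(i)} If $x$ is a field or graph-field automorphism, or a graph automorphism of $\LL_3^\e(q)$, then $x$ is conjugate in $\Aut(S)$ to $xc$ for every $c\in C_S(x)$ of order $r$.\\
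\emph{(ii)} If $r=2$, or if $r$ divides $|S:C_S(x)|$, then $x$ is conjugate to $xc$ for some $1\ne c\in C_S(x)$.
\end{lemma}

\begin{proof}
In (i), all elements of order $r$ in $x\,\Inndiag(S)$ are conjugate; see \cite[Proposition 4.9.1 and Table 4.5.1]{GLS} and \cite[\S19]{AS}. For $r=2$, part (ii) is Glauberman's $Z^*$-theorem. Otherwise let $Q$ be a Sylow $r$-subgroup of $\gen{S,x}$ containing $x$, and conjugate $x$ by an element of $N_Q(C_Q(x))\setminus C_Q(x)$.
\end{proof}

\begin{lemma}\label{field}
Let $S$ be simple of Lie type and let $p\ge5$. Suppose that $y\in S$ has order $p$ and acts nontrivially on a nonabelian simple $p'$-subgroup $T$ of $S$. If $S$ is exceptional, then $p$ divides $|W|$. If $S$ is classical, then $\dim[V,\hat y]\ge2(p-1)$ for every lift $\hat y$ of $y$.
\end{lemma}

\begin{proof}
As the action is coprime, $T$ is of Lie type over some $\F_{t^p}$ and $y$ induces a field automorphism. So $y$ induces a field automorphism on a subgroup $L$ isomorphic to $\SL_2(t^p)$, $\LL_2(t^p)$ or $\Sz(t^p)$. By Zsigmondy's theorem at least two odd primes divide $|L|$ but not $|C_L(y)|$. Choose such a prime $s\ne\ell$. The Sylow $s$-subgroups of $L$ are cyclic and $y$ normalizes one of them. Let $a$ be an element of order $s$ in it. Then $y$ induces an automorphism of order $p$ on $\gen a$, and $a$ is inverted in $L$.

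The Weyl group controls fusion in a maximal torus, so $p$ divides $|W|$. If $S$ is classical, lift $a$ to an element of order $s$ in the perfect preimage of $L$, whose centre is a $2$-group. This lift has at least $2p$ nontrivial eigenvalues, and $\hat y$ permutes their eigenspaces in orbits of length $p$. Each orbit contributes at least $p-1$ to $\dim[V,\hat y]$.
\end{proof}

\subsubsection{Results on products of classes}

\begin{lemma}\label{cyc}
Let $p$ be odd, let $G$ have cyclic Sylow $p$-subgroups, and let $Y\le G$ have order $p$. Let $X$ be a conjugacy class of elements of prime order $r\ne p$ that generates $G$. Suppose that each $x\in X$ normalizes $Y$ or lies in $O_{p'}(\gen{x,Y})$. Then $Y$ is normal in $G$.
\end{lemma}

\begin{proof}
Let $B$ be the principal $p$-block and $y$ any generator of $Y$. By Burnside's transfer theorem $C_G(y)$ is $p$-nilpotent. Brauer's second and third main theorems \cite{Nav} then give $\chi(yc)=\chi(y)$ for $\chi\in\Irr(B)$ and $p'$-elements $c\in C_G(y)$.

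Let $\delta$ be the proportion of elements of $X$ that normalize but do not centralize $Y$. For such $x$, the product $xy$ is conjugate to $x$. Every other $x\in X$ lies in $O_{p'}(\gen{x,Y})$, so the $p$-part of $xy$ is conjugate to $y$. Averaging $\chi(xy)$ over $X$ gives
\begin{equation}\label{avg}
\frac{\chi(x)\chi(y)}{\chi(1)}=\delta\chi(x)+(1-\delta)\chi(y)\qquad(\chi\in\Irr(B)).
\end{equation}
If $\delta=1$ we are done, so assume $\delta<1$. Let $\chi\in\Irr(B)$ be nontrivial with $\chi(y)\ne0$. Then $\chi(x)\ne0$ by \eqref{avg}. Also $\chi(x)\ne\chi(1)$, because $X$ generates $G$, and so $\delta>0$. Now \eqref{avg} determines $\chi(y)$ from $\chi(x)$, so $\chi$ is constant on $Y\setminus\{1\}$. Hence $\chi(y)$, and then $\chi(x)$, is a rational integer. Rewrite \eqref{avg} as
\[\chi(x)\Bigl(1-\delta\,\frac{\chi(1)}{\chi(y)}\Bigr)=(1-\delta)\chi(1).\]
If $\chi(y)<0$, then $\chi(x)>0$. If $\chi(y)>0$, the bracket is at most $1-\delta$; since $\chi(x)<\chi(1)$, this forces $\chi(x)<0$. In both cases $\chi(x)\chi(y)\le-1$.

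Block orthogonality gives $\sum_{\chi\in\Irr(B)}\chi(x)\overline{\chi(y)}=0$, so there is exactly one such $\chi$. The same relation with $1$ in place of $x$ gives $\chi(1)\chi(y)=-1$. Thus $\chi$ is linear and $\chi(y)=-1$, which is impossible for odd $p$.
\end{proof}

For semisimple $y$, part (i) of the next lemma is due to Gow \cite{Gow} (see also \cite{GT}), and our proof adapts his. Part (ii) is the familiar argument on coprime triples; compare \cite[Corollary 3]{Th}.

\begin{lemma}\label{gow}
Let $S$ be simple of Lie type, and let $x,z\in S$ be nonconjugate regular semisimple elements. Let $1\ne y\in S$ be semisimple, or central in a Sylow $\ell$-subgroup.\\
\emph{(i)} Some conjugate $y'$ of $y$ has $xy'$ conjugate to $z$.\\
\emph{(ii)} If $o(y)=p$ and $o(x)$, $p$, $o(z)$ are pairwise coprime, then $\gen{x,y'}$ is not $p$-solvable.
\end{lemma}

\begin{proof}
Let $C=y^S$, let $N$ be the number of suitable $y'$, and put $\omega_\chi=|C|\chi(y)/\chi(1)$. Using column orthogonality,
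\[|C_S(z)|\,N=\sum_{\chi\in\Irr(S)}\omega_\chi\,\chi(x)\overline{\chi(z)}=\sum_{\chi\in\Irr(S)}(\omega_\chi-|C|)\,\chi(x)\overline{\chi(z)}.\]
Every $\chi$ except the Steinberg character $\mathrm{St}$ lies in the principal $\ell$-block \cite{Hum}. So the sum is congruent to $\pm(\omega_{\mathrm{St}}-|C|)$ modulo a prime ideal over $\ell$. If $y$ is semisimple, then $\ell$ divides $|C|$ and $\omega_{\mathrm{St}}=\pm|C|_{\ell'}$. Otherwise $\omega_{\mathrm{St}}=0$ and $\ell\nmid|C|$. Hence $N\ne0$. In (ii), the group $\gen{x,y'}$ has no nontrivial quotient that is a $p$-group or a $p'$-group.
\end{proof}

\begin{lemma}\label{normal}
Let $S$ be nonabelian simple, let $x\in\Aut(S)$ have prime order $r\ne p$, and suppose that $p\nmid|C_S(x)|$. If $1\ne y\in S$, then $y\notin O_p(\gen{x',y})$ for some $x'\in x^S$.
\end{lemma}

\begin{proof}
If $y\in Q=O_p(\gen{x',y})$, then $C_Q(x')=1$, so $x'y$ is $Q$-conjugate to $x'$. If this holds for all $x'\in x^S$, then $x^S$ is closed under right multiplication by all conjugates of $y$, and hence by $S$. Then $C_S(x)=1$, contrary to Thompson's theorem on fixed-point-free automorphisms.
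\end{proof}

\section{Reduction to the almost simple case}\label{S4}

\begin{definition}
Let $S$ be a nonabelian simple group and let $x\in\Aut(S)$. The pair $(S,x)$ is \emph{$p$-exceptional} if either\\
\emph{(i)} $p=3$, $S\cong A_n$ with $5\le n\le8$, and $x$ is $\Aut(S)$-conjugate to a transposition; or\\
\emph{(ii)} $p=2$, $S$ has abelian Sylow $2$-subgroups, and $x$ is an involution of $S$.
\end{definition}

\begin{theorem}\label{AS}
Let $S$ be a nonabelian simple group of order divisible by $p$, and let $x\in\Aut(S)$ have prime order. Then $x$ is $p$-radical in $\gen{S,x}$ if and only if $(S,x)$ is $p$-exceptional.
\end{theorem}

Exceptional pairs are indeed $p$-radical. In (i), every $3$-element $y$ satisfies $y^3=1$, so $\gen{x,y}$ has a normal subgroup of index at most $3$ generated by three transpositions, and this is solvable. In (ii), the Sylow $2$-subgroups are elementary abelian by Walter's theorem, so $\gen{x,y}$ is cyclic or dihedral. The converse is proved in Section \ref{S5}.

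\begin{lemma}\label{sec}
Let $x\in G$ be $p$-radical of prime order. Let $T_1\times\dots\times T_k$ be an $x$-invariant section of $G$, where the $T_i$ are nonabelian simple groups of order divisible by $p$ for which Theorem \ref{AS} holds. Then $x$ normalizes each $T_i$ and induces on it a trivial or $p$-exceptional automorphism.
\end{lemma}

\begin{proof}
If $x$ normalizes $T=T_i$, apply Theorem \ref{AS} to the group induced on $T$. Otherwise $x$ is $p$-radical in $T\wr\gen x$.

If $p$ is odd, Theorem \ref{AS} provides $p$-elements $a,b\in T$ such that $\gen{a,b}$ is not $p$-solvable. For $y=(a,b,1,\dots,1)$, the group $\gen{y,y^x}$ projects onto $\gen{a,b}$ in one coordinate, a contradiction.

If $p=2$, then $o(x)=2$ by Theorem \ref{GL}. Let $t\in T$ be an involution and use (b1) to choose $a\in T$ with $\gen{a,t}$ nonsolvable. Then $y=(a,a^{-1}t)x$ has order $4$. The group $\gen{x,y}$ contains $(a,a^{-1}t)$ and $(a^{-1}t,a)$, so it is nonsolvable, again a contradiction.
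\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $x\in R_p(G)$, then $\gen{x,y}\le R_p(G)\gen y$ is $p$-solvable. Conversely, let $x\notin R_p(G)$ be $p$-radical. Passing to a quotient and to a power of $x$, we may assume that $R_p(G)=1$ and that $x$ has prime order. The socle of $G$ has trivial centralizer and is a product of nonabelian simple groups of order divisible by $p$. By Lemma \ref{sec}, $x$ induces a $p$-exceptional automorphism on one of them, contrary to hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The three conditions are necessary. If (i) fails, take a transposition in $S_5$. If (ii) or (iii) fails, take an involution in the offending simple group.

Assume (i)--(iii), and let $x\notin R(G)$ pass all the tests. We may assume that $R(G)=1$ and that $x$ has prime order. Then $x$ fails to centralize some simple factor $T$ of the socle. Choose $p\in\pi$ dividing $|T|$ as follows. If $x$ induces a $3$-exceptional automorphism on $T$, take $p\in\{2,5\}$. If it induces a $2$-exceptional one, take $p$ odd. Otherwise take any such $p$. As $x$ is $p$-radical, this contradicts Lemma \ref{sec}.
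\end{proof}

\section{Proof for the almost simple case}\label{S5}

Fix $p$ and let $(S,x)$ be a counterexample to Theorem \ref{AS} with $|S|$ minimal. Put $r=o(x)$, $G=\gen{S,x}$ and $X=x^G$. Thus $x$ is $p$-radical in $G$ and the pair is not $p$-exceptional. We may replace $\gen x$ by any $\Aut(S)$-conjugate. By Theorem \ref{GL}, $p=2$ forces $r=2$. Exceptional pairs arise only when $r=2$ and $p\le3$, which we call the \emph{small case}. Minimality and Lemma \ref{sec} have the following consequences.

\smallskip
(M1) Suppose that $x$ acts nontrivially on a proper simple section $T$ of $S$, or on a product of such sections, with $p$ dividing $|T|$ and with the action not $p$-exceptional. Then we have a contradiction, and we say that we \emph{reduce to} $T$.

(M2) For each $p$-element $y\in G$, the group $\gen{x,y}$ lies in a maximal subgroup $M$ of $G$ not containing $S$. Outside the small case, $x\in R_p(M)$.

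\smallskip
We also use the following remark.

\smallskip
(M3) If $M$ has cyclic Sylow $p$-subgroups and is not $p$-solvable, then $R_p(M)=O_{p'}(M)$. Indeed, if $R_p(M)$ had a subgroup $Y$ of order $p$, then $M=R_p(M)N_M(Y)$ would be $p$-solvable.

\case{A}\emph{Alternating groups.} Let $S=A_n$ with $n\ge7$. The groups $A_5$ and $A_6$ belong to (B.1).

\case{A.1}$r\ge\max(p,5)$. Let $(1,\dots,r)$ be a cycle of $x$. Take $y=(1,\dots,p)$ if $p<r$, and $y=(1,\dots,r)^{(1,2,3)}$ if $p=r$. On $\{1,\dots,r\}$ the group $\gen{x,y}$ is primitive and contains a $3$-cycle, namely $y^{-1}y^x$ or $x^{-1}y$. So it involves $A_r$.

\case{A.2}$r,p\le3$. If $r=3$, then $x$ acts nontrivially on an invariant set of five or six points. If $p=2$, it does so on a set of six points. We reduce to $A_5$ or $A_6$. Now let $r=2$ and $p=3$. If $x$ is a transposition, then $n\ge9$, and $x$ generates $S_9$ with a suitable $9$-cycle. Otherwise $x$ acts as a double transposition on five points, or without fixed points on eight points. We reduce to $A_5$, or to $\LL_2(7)$ acting on the projective line.

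\case{A.3}$r<p$ and $p\ge5$. If $n\ge p+r$, we delete a suitable orbit of $x$ and reduce to a smaller alternating group. So $n<2p$. Let $Y$ be generated by a $p$-cycle, and suppose that $x$ does not normalize $Y$. Put $H=\gen{x,Y}$. Then $x$ acts nontrivially on the $H$-orbit containing the support of $Y$, so $H$ is transitive by (M1). As $p>n/2$, it is primitive. Since $H$ is $p$-solvable and $Y$ is not normal in it, \cite[Theorem 1.2]{Jones} gives $n=p+1=2^d$ and $H\le\mathrm{AGL}_d(2)$. By (M1), $x$ is a translation, so $x\in O_{p'}(H)$. This applies to every conjugate of $x$ not normalizing $Y$, and contradicts Lemma \ref{cyc}.

\case{B}\emph{Groups of Lie type.}

\case{B.1}$S=\LL_2(q)$ or $\Sz(q)$. We use the subgroup lists of Dickson and Suzuki (see \cite[\S6.5]{GLS}), and the $2$-transitive action of $S$ on its Borel subgroups. For $y\in G$ put $H=\gen{x,y}$ and $H_0=H\cap S$.

\case{B.1.1}$p$ odd. Let $y\in S$ have order $p$. It fixes at most two points. We can choose $x$ so that it fixes none of them and does not normalize $\gen y$. This is clear if there is at most one fixed point. If there are two, it follows from $2$-transitivity unless $x$ moves only two points; but then $S=\LL_2(4)$, $p=3$ and the pair is exceptional.

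The subgroup $H_0$ is $p$-solvable and contains $y$, so it is solvable. By the choice of $x$, we have $O_\ell(H_0)=1$ and $\gen y$ is not characteristic in $H_0$. This leaves only $p=3$, $S=\LL_2(q)$ with $q$ odd, and $H_0\cong A_4$ or $S_4$. If $r\ge5$, then $x$ centralizes $H_0$, a contradiction. If $r=3$, then Theorem \ref{Gu} applies, as no Suzuki group is involved in $G$. The case $r=2$ is treated next.

\case{B.1.2}The small case with $q\ge7$ odd. First let $x\in\PGL_2(q)$. Take $y\in G$ of order $3$ if $p=3$, and of order $4$ if $p=2$; the latter exists because the pair is not exceptional. For each $x'\in X$ the group $\gen{x',y}$ is solvable, so $o(x'y)\in\{1,2,3,4,6\}$ by Dickson's list. Choose $z\in Sxy$ of prime order at least $5$ if $Sxy=S$, and of order $q+1$ otherwise. Lift $z$ to a matrix, of trace $t\ne0$, and write
\[y=\begin{pmatrix}0&-\nu\\1&\tau\end{pmatrix},\qquad x'=\begin{pmatrix}a&t+\tau a+\nu c\\c&-a\end{pmatrix}.\]
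Then $\mathrm{tr}(x'y)=t$ and $-\det x'=a^2+\tau ac+\nu c^2+tc$. This polynomial takes every value in $\F_q$: its quadratic part is nondegenerate, or else it equals $(a+\tau c/2)^2+tc$. So we may arrange that $\det(x'y)=\det z$. Then $x'$ is an involution in $Sx$, hence in $X$, and $o(x'y)=o(z)$. This is a contradiction.

Now let $x$ be a field automorphism, so $q=q_0^2$ and $C_S(x)=\PGL_2(q_0)$. If $q_0\ge5$, we reduce to $\LL_2(q_0)$ by Lemma \ref{conj}(i), taking $c$ inner if $p=3$ and outer if $p=2$. If $q_0=3$, then $x$ is a transposition in $S_6$. So $p=2$, and we reduce to $A_5$.

\case{B.1.3}$p=2$ and $q$ even. If $S=\Sz(q)$, take $y$ of order $4$ and $x$ with $o(xy^2)=q-1$. Then $\gen{x,y^2}$ is a maximal subgroup not containing $y$, so $H=S$. If $S=\LL_2(q)$, then $x$ is a field automorphism and $Sx$ contains an element $y$ of order $4$. Choose $x$ to move the unique fixed point of $y^2$. Then $O_2(H_0)=1$, so $H_0$ is dihedral of twice odd order. Hence $\gen y$ is a Sylow $2$-subgroup of $H$ and all involutions of $H$ lie in $S$. But $x\notin S$.

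\smallskip
From now on $S$ is neither $\LL_2(q)$ nor $\Sz(q)$. Suppose that $S$ is classical and $p\nmid2q$. Let $m$ be the order of $\e q$ modulo $p$ if $S=\LL_n^\e(q)$, and otherwise the least positive even integer with $p\mid q^m-1$. Note that $m\le p-1$.

\case{B.2}$p\ge5$ and $G$ has cyclic Sylow $p$-subgroups. Then $p\ne\ell$. Let $Y=\gen y\le S$ have order $p$. If $S$ is exceptional, the order formula shows that $p\nmid|W|$. If $S$ is classical, then $y$ has a lift with $\dim[V,\hat y]=m$.

If $S=\UU_3(q)$ or ${}^2G_2(q)$ with $p\mid q-1$, and $x\notin\Inndiag(S)$, then we reduce to a subgroup $\LL_2(q)$; for a graph automorphism this uses Lemma \ref{conj}(i). We exclude this case and make the following claim.

\emph{If $M$ is a $p$-solvable maximal subgroup of $G$ containing $Y$, and $Y$ is not normal in $M$, then $M$ is solvable and $p$-nilpotent.}

By Aschbacher's theorem and its complements \cite{KL,BHR,K1}, and by \cite[Theorem 8]{LS}, $M_0=M\cap S$ is of one of four kinds.

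(a) \emph{A parabolic subgroup.} No Levi component has order divisible by $p$, so $p$ divides the order of a Cartan subgroup. As the Sylow $p$-subgroups are cyclic, $S=\UU_3(q)$ or ${}^2G_2(q)$ and $p\mid q-1$. Then $x\in\Inndiag(S)$, so $M/O_\ell(M)$ is cyclic and the claim holds.

(b) \emph{The group of fixed points in $S$ of a reductive subgroup $\mathbf M$ of positive dimension.} The factors arising from the semisimple part of $\mathbf M^\circ$ have order prime to $p$, as $M$ is $p$-solvable. So does the central torus, as $Y$ is not normal. Thus $p$ divides $|\mathbf M:\mathbf M^\circ|$. For exceptional $S$ this would give $p\mid|W|$. For classical $S$, an imprimitive or tensor-induced subgroup would involve $A_t$ with $t\ge p$. So $M_0$ is a field extension subgroup of degree $p$, and $y$ induces a field automorphism on it. Then $n(p-1)/p=\dim[V,\hat y]\le p-1$, so $n=p$. Hence $S=\LL_p^\e(q)$ and $M$ normalizes a Singer torus of order prime to $p$, with abelian quotient. The claim holds.

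(c) \emph{An almost simple group.} Its socle is a $p'$-group, contrary to Lemma \ref{field}.

(d) \emph{One of the remaining subgroups.} These are the solvable subfield subgroups, those of type $\mathrm O_1(q)\wr S_n$ or $2^{3+6}.\LL_3(2)$, the normalizers of groups of symplectic type, the exotic local subgroups and the Borovik subgroup. In each of them, a prime divisor $p\ge5$ divides the order of a nonabelian composition factor or of a noncyclic normal $p$-subgroup. So this case does not occur, and the claim is proved.

Suppose that $r\ne p$. By (M2), (M3) and the claim, each $x'\in X$ normalizes $Y$ or lies in $O_{p'}(M)$ for some $M\ge\gen{x',Y}$. This contradicts Lemma \ref{cyc}. Suppose that $r=p$, and take $Y=\gen x$. By Theorem \ref{Gu}, some $\gen{x,x^g}$ is nonsolvable. It lies in a maximal subgroup $M$, which is $p$-solvable by (M2) and (M3). By the claim $Y$ is normal in $M$. Then $x^g\in Y$, which is absurd.

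\smallskip
Suppose next that $p\ge5$ and that $S$, but not $G$, has cyclic Sylow $p$-subgroups. Then $x$ is a field automorphism of order $p$ and $q=q_0^p$. Since $q\equiv q_0\pmod p$, the socle of $C_S(x)$ has order divisible by $p$, and we reduce to it by Lemma \ref{conj}(i).

So from now on $p\le3$, or $p=\ell$, or $S$ has noncyclic Sylow $p$-subgroups. The order formulas give the following, which we use throughout to see that sections have order divisible by $p$.

\smallskip
(F1) If $S$ is classical and $p\nmid6q$, then $2m\le n$. For orthogonal groups, equality requires plus type.

(F2) If $S={}^2G_2(q)$, then $p\le3$. For the other exceptional groups, $p$ divides $qN$, where $N$ is as follows.
\[\begin{array}{c|ccccc}
S&G_2&{}^2F_4&{}^3D_4&F_4,E_6^\pm,E_7&E_8\\\hline
N&q^2-1&q^4-1&q^6-1&(q^4-1)(q^6-1)&(q^8-1)(q^{10}-1)(q^{12}-1)
\end{array}\]

\case{B.3}\emph{Some special cases.}

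\case{B.3.1}$S=\PSp_4(3)$ and $p=3$. An element of order $9$ is regular unipotent. Its only maximal overgroups in $G$, apart from $S$, are two parabolic subgroups. Apply Lemma \ref{BG}(i).

\case{B.3.2}$r=p=3$, and $S$ is $\LL_3^\e(q)$, $\UU_4(3)$, $\UU_6(2)$, $G_2(3)$, ${}^3D_4(2)$, ${}^3D_4(3)$ or ${}^2G_2(q)$. No Suzuki group is involved in $G$, so its $3$-solvable subgroups are solvable. Hence $x$ is one of the exceptions in Theorem \ref{Gu}. For a pseudoreflection we reduce to $\UU_4(2)$. For a root element we reduce to $\LL_3^\pm(3)$, unless $S=\LL_3^\e(3)$. In that case take $y$ regular unipotent and, by Lemma \ref{BG}(i), take $x$ outside the proper parabolic subgroups containing $y$. Then $\gen{x,y}$ contains two subgroups of order $3$ that are not conjugate, so its order is divisible by $9$. But every maximal subgroup of order divisible by $9$ is parabolic.

\case{B.3.3}$S=\LL_3^\e(3)$ in the small case. If $\e=-$, both classes of involutions of $\Aut(S)$ meet $\PGL_2(7)$, and we reduce to $\LL_2(7)$. Let $\e=+$. If $p=2$, take $y\in S$ of order $8$. It fixes exactly one point and one line. Its maximal overgroups other than $S$ are the stabilizers of these, or of the pair when $G\ne S$. Apply Lemma \ref{BG}(i).

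If $p=3$, take $y$ regular unipotent. In $S$ it lies in two maximal parabolic subgroups, six subgroups $13{:}3$ and three subgroups $S_4$. If $x\in S$, then $|X|=117$, while these subgroups contain at most $63+3\cdot9=90$ involutions. If $x\notin S$, then $|X|=234$. Each member of $X$ must normalize the Borel subgroup containing $y$ or one of the nine nonparabolic subgroups above. This accounts for at most $108+6\cdot13+3\cdot10=216$ members of $X$.

\case{B.3.4}$S=\UU_3(q)$ with $q$ even, and $p=2$. Here $x$ is a transvection or a graph automorphism. By Lemma \ref{conj}(i) we may assume in both cases that $x$ induces an inner involution on a subgroup $L\cong\LL_2(q)$. Choose an involution $t\in L$ with $o(tt^x)=q+1$, and $y\in S$ with $y^2=t$. A solvable subgroup of $S$ containing an element of order $4$ fixes a singular point or embeds in $\PGU_3(2)$ (see \cite[Theorem 6.5.3]{GLS}). Neither is true of $\gen{y,t^x}$.

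\case{B.3.5}$S={}^3D_4(q)$, $x\in S$, and $p\ge5$ divides $q^2+\e q+1$. Then $p\ge7$. A maximal torus $T$ of order $(q^2+\e q+1)^2$ has $p+1$ subgroups of order $p$, of which only four consist of nonregular elements. So we can choose $y\in T$ of order $p$ with $C_S(y)=T$. It lies in no proper parabolic subgroup and centralizes no $\SL_2(q)$. By \cite{K2}, every maximal subgroup $M$ containing $y$ then satisfies $R_p(M)\le N_S(T)$. Now (M2) gives $X\subseteq N_S(T)$, which is absurd.

\case{B.4}\emph{Inner-diagonal automorphisms.}

\case{B.4.1}\emph{Unipotent elements.} Each group below has two maximal parabolic subgroups with Levi factors of the types shown. By (F1) and (F2), both factors have order divisible by $p$.
\[\begin{array}{ll|ll|ll}
A_h&A_{h-1},\,A_{h-1}&D_h&A_{h-1},\,A_{h-1}&E_6&D_5,\,D_5\\
\UU_n(q),\,n\ge4&\SU_{n-2}(q),\,\SL_{\lfloor n/2\rfloor}(q^2)&{}^2D_h&{}^2D_{h-1},\,A_{h-2}&{}^2E_6&{}^2A_5,\,{}^2D_4\\
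B_h&B_{h-1},\,A_{h-1}&G_2&A_1,\,A_1&E_7&E_6,\,D_6\\
C_h&C_{h-1},\,A_{h-1}&F_4&B_3,\,C_3&E_8&E_7,\,D_7
\end{array}\]
By (B.3.5), the same is true of the factors $\SL_2(q)$ and $\SL_2(q^3)$ of ${}^3D_4(q)$. We apply Lemma \ref{GS}(i) and reduce to one of the two factors. Outside the small case this fails only if a factor is solvable. Then $q=r=p=3$ and $S$ has twisted rank $2$, so (B.3.1) or (B.3.2) applies.

In the small case $q$ is even, and the reduction can fail only for $\Sp_6(2)$ and in twisted rank $2$. For $\Sp_4(q)$ with $p=3$ it still works, as the action on $\LL_2(q)$ is inner. In the other cases every class of involutions meets the subgroup shown below (see \cite{AS}), and we reduce to its nonabelian composition factor.
\[\begin{array}{c|cccccc}
S&\LL_3(q)&\Sp_4(q)&\UU_4(q)&\UU_5(q)&G_2(q),\,{}^3D_4(q)&\Sp_6(2)\\\hline
&\LL_3(2)&\Sp_4(2)&\Sp_4(q)&\SU_4(q)&G_2(2)&\mathrm O_6^-(2)
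\end{array}\]

Three families remain. For ${}^2G_2(q)$, use (B.3.2). In ${}^2F_4(q)$ there are two classes of involutions; one centralizes elements of order $3$ but not $5$, and the other elements of order $5$ but not $3$ \cite{Shin}. Hence both meet the subgroup $\Sp_4(q){:}2$ of \cite{Malle}, and we reduce to $\Sp_4(q)$. For $\UU_3(q)$ we may assume by (B.3.2) and (B.3.4) that $q\ge4$ and $p$ is odd. Then $x$ lies in $\SU_2(q)$ or $\SO_3(q)$, and we reduce to $\LL_2(q)$.

\case{B.4.2}\emph{Semisimple elements of classical groups.} For odd $q$ we include here the graph involutions of orthogonal groups, so that $x$ is induced by a similarity $\hat x$ of $V$. See \cite[Chapter 3]{BuGi} for the classes.

We begin with involutions in low dimension. The group $\PGL_3^\e(q)$ has one class of involutions, and we may assume $q\ge5$. We reduce to $\LL_2(q)\le\SO_3(q)$, choosing $x$ inner in $\SO_3(q)$ if $p$ is odd and outer if $p=2$. In $\PSp_4(q)\cong\Omega_5(q)$, one eigenspace of $x$ has dimension at least $3$, so it contains a vector $v$ with $v^\perp$ of minus type. We reduce to $\Omega(v^\perp)\cong\LL_2(q^2)$, unless $q=p=3$, which is (B.3.1). In $\LL_4^\e(q)$, the involution $x$ is a reflection or comes from an involution of $\SO_6^\e(q)$. We reduce to $\LL_3^\e(q)$ or $\Omega_5(q)$.

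In all other cases write $V=U_1\perp\dots\perp U_k$, where the $U_i$ are nondegenerate, $\hat x$-invariant and orthogonally indecomposable, in order of increasing dimension. In the linear case this is just a direct sum of irreducible modules. If $r=2$, the summands have dimension at most $2$, or at most $4$ in the symplectic case, so $k\ge2$.

\case{B.4.2.1}$k\ge2$. If $k=2$, put $U=U_2$. If $k\ge3$, then $\hat x$ is not scalar on both $U_1^\perp$ and $U_2^\perp$, and we let $U$ be one on which it is not. In all cases $\hat x$ is nonscalar on $U$ and $\dim U\ge n/2$, with equality only if $k=2$. We reduce to the classical group on $U$, after checking three points.

First, if $r=2$, then $\dim U$ is at least $3$, $4$ or $5$ in the linear or unitary, symplectic, and orthogonal cases respectively. So the action is not exceptional. Second, for odd $r$ the group on $U$ is solvable only if $r=p=3$ and $S=\UU_6(2)$, which is (B.3.2). Third, by (F1) its order is divisible by $p$, unless $S$ is orthogonal and $\dim U=m=n/2$. In that event $V$ has plus type, $r$ is odd, and $x$ lies in a product of two tori $\Omega_2^\eta(q^{n/4})$ of the same type. This lies in $\Omega_4^+(q^{n/4})$, and we reduce to $\LL_2(q^{n/4})^2$.

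\case{B.4.2.2}$k=1$, and $S$ is symplectic or orthogonal. Then $n=2h$, and $V$ is irreducible or is the sum of two nonisomorphic dual irreducible modules. If $h$ is odd, then $x$ is noncentral in a subgroup of type $\GL_h^\pm(q)$. If $h$ is even, then $V$ is irreducible and $x$ lies in a subgroup of type $\Sp_h(q^2)$ or $\Omega_h^-(q^2)$. By (F1) we reduce to this subgroup.

\case{B.4.2.3}$k=1$, $S=\LL_n^\e(q)$, and $\e q$ has order $n$ modulo $r$. Then $x\in S$ is regular semisimple, and $r\ne p$ by (F1). By Lemma \ref{gow} it is enough to find a regular semisimple $z\in S$ of order prime to $pr$.

If $n\ge4$, take $z$ of prime order $s$, where $\e q$ has order $n-1$ modulo $s$. By Zsigmondy's theorem $s$ exists unless $S=\LL_7(2)$. There $p\in\{3,7\}$, and we take $o(z)=35$ or $93$ respectively. If $n=3$, take $z\in\SL_2(q)$. It should have order $4$ if $q$ is odd, and whichever of the orders $q\pm1$ is prime to $p$ if $q$ is even.

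\case{B.4.2.4}The only other possibility with $k=1$ is that $S=\LL_r^\e(q)$, $r\mid q-\e$ and $\hat x$ is irreducible. Then $\hat x$ is conjugate to a monomial matrix inducing an $r$-cycle. If $p\le r$, we reduce to $A_r$ when $r\ge5$, and use (B.3.2) when $r=3$.

Let $p>r$. By (F1), a Singer normalizer in $S$ has order prime to $p$, and hence so does $C_S(x)$. Take $y\in S$ of order $p$ and $M$ as in (M2). By Aschbacher's theorem in prime dimension, $M$ is monomial, a Singer normalizer, of type $r^2.\Sp_2(r)$, or almost simple. The second and third have order prime to $p$. In the fourth case the socle is a $p'$-group, since $x\in R_p(M)$; this contradicts Lemma \ref{field}. So $M$ is monomial and $y\in O_p(M)$. This holds for all conjugates of $x$, contrary to Lemma \ref{normal}.

\case{B.4.3}\emph{Semisimple elements of exceptional groups.} If $S=G_2(q)$, then $x$ lies in a subgroup $\SL_3(q)$ or $\SU_3(q)$, to which we reduce unless $x$ is central in it. If $x$ is central, then $r=3$, $q\ge4$ and $x$ is not elliptic, and we reduce to $\LL_2(q)$ by Lemma \ref{GS}(ii). Now let $S\ne G_2(q)$.

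\case{B.4.3.1}$x$ is elliptic. Then $x$ is regular, $r\ge5$ and $x\in S$. The group $S$ has two regular semisimple elements of coprime orders, both prime to $p$. For ${}^2G_2(q)$ and ${}^2F_4(q)$, take generators of the two tori whose orders have product $q^2-q+1$ and $q^4-q^2+1$ respectively. Otherwise take elements whose orders are primitive prime divisors of $q^e-1$, for the following $e$.
\[\begin{array}{c|cccccc}
S&{}^3D_4&F_4&E_6&{}^2E_6&E_7&E_8\\\hline
e&3,\,12&8,\,12&9,\,12&12,\,18&14,\,18&24,\,30
\end{array}\]
(For ${}^3D_4(q)$ and $e=3$, see (B.3.5).) Let $z$ be one of the two with order prime to $r$. If $r\ne p$, Lemma \ref{gow}(ii) gives a contradiction.

Let $r=p$. The order of a regular semisimple element is at least the Coxeter number, so $p\nmid|W|$. Thus a Sylow $p$-subgroup of $S$ lies in a maximal torus. Being noncyclic, it contains a nonregular element $y$ of order $p$. By Lemma \ref{gow}(i) we may assume that $xy$ is conjugate to $z$. The $p$-solvable group $H=\gen{x,y}$ has abelian Sylow $p$-subgroups, so it has $p$-length $1$. As it is generated by $p$-elements, it is $p$-nilpotent. Hence $xy\in O_{p'}(H)$, and $y$ is conjugate to $x^{-1}$. But $x$ is regular and $y$ is not.

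\case{B.4.3.2}$x$ is not elliptic. Let $S$ be of type $F_4$, $E_6^\pm$, $E_7$ or $E_8$, and take the Levi subgroup $L$ given by Lemma \ref{GS}(ii). Consider the roots whose coefficients at the deleted nodes have even sum. They form a proper subsystem, which defines a subgroup $D\ge L$. Its type is one of
\[B_4,\ C_3A_1;\qquad D_5,\ A_5A_1;\qquad E_6,\ A_7,\ D_6A_1;\qquad D_8,\ E_7A_1\]
in the four respective cases. The large factor of $D$ contains a component of $L$, so $x$ acts nontrivially on it. By (F2) we reduce to this factor.

If $S={}^2G_2(q)$, then $p=3$ and $x$ lies in a subgroup $\LL_2(q)$, to which we reduce. Let $S={}^3D_4(q)$. If $r=2$, the unique class of involutions meets $G_2(q)$. If $r$ is odd, then by Lemma \ref{GS}(ii), (B.3.2) and (B.3.5) we reduce to $\LL_2(q)$ or $\LL_2(q^3)$. Finally let $S={}^2F_4(q)$. By \cite{Shin}, a nonelliptic semisimple element of prime order lies in a maximal torus of order $(q-1)^2$, $q^2-1$ or $q^2+1$. Each of these lies in a subgroup $\Sp_4(q)$, to which we reduce.

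\case{B.5}\emph{Field automorphisms.} We may take $x$ to be standard. It acts nontrivially on the Levi factors listed in (B.4.1), on both Levi factors of ${}^3D_4(q)$ and ${}^2F_4(q)$, and on a subgroup of type $\LL_2(q)$ in $\UU_3(q)$ and ${}^2G_2(q)$. These groups are nonsolvable, and one of them has order divisible by $p$. This suffices outside the small case. In the small case we apply Lemma \ref{conj}(i), with $c$ in the socle of $C_S(x)$, and reduce to that socle.

\case{B.6}\emph{Graph automorphisms.}

\case{B.6.1}$S=\LL_n^\e(q)$. The involution $x$ is associated with a nondegenerate symmetric or alternating bilinear form over $\F_q$ (see \cite[\S\S3.2.5, 3.3.5]{BuGi}). Let $n\ge4$. If the form is alternating, then $C_S(x)$ has socle $\PSp_n(q)$ with $(n,q)\ne(4,2)$, and we reduce to it by Lemma \ref{conj}(ii). Otherwise the form has an orthogonal basis, so $x$ induces a graph automorphism of nonalternating type on $\SL_{n-1}^\e(q)$. This action is not exceptional, even on $\LL_4(2)$, and we reduce to it.

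If $n=3$, then $C_S(x)\cong\PGL_2(q)$. By (B.3.3) we may assume $q\ge4$. We reduce to $\LL_2(q)$ by Lemma \ref{conj}(i), taking $c$ inner if $p$ is odd and outer if $p=2$. This fails only when $p=2$ and $q$ is even. Then we reduce to $\LL_3(2)$ if $\e=+$, and use (B.3.4) if $\e=-$.

\case{B.6.2}$S$ is orthogonal and $r=2$. By (B.4.2) we may assume that $q$ is even and $x\in\mathrm O(V)\setminus\Omega(V)$. Then $x$ fixes a nonsingular vector $v$, which we can choose so that $x$ is not the transvection with centre $\gen v$. We reduce to the factor $\Sp_{n-2}(q)$ of the stabilizer of $v$.

\case{B.6.3}$S=E_6^\pm(q)$. Let $\gamma$ be the standard graph automorphism, so $C_S(\gamma)\cong F_4(q)$. Up to conjugacy $x=\gamma t$ with $t\in C_S(\gamma)$, by \cite[Table 4.5.1]{GLS} and \cite[\S19]{AS}. By Lemma \ref{conj}(ii) we may assume $t\ne1$, and we reduce to $F_4(q)$.

\case{B.6.4}$S=D_4(q)$ or ${}^3D_4(q)$, and $r=3$. Similarly we may assume that $x=\gamma t$ with $1\ne t\in C_S(\gamma)\cong G_2(q)$; see \cite[Table 4.7.3A and Proposition 4.9.2]{GLS}, and note that $3$ divides $|S:C_S(\gamma)|$. We reduce to $G_2(q)'$, unless $S=D_4(q)$ and $p\ge5$ divides $q^2+1$.

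In that case $p\nmid|C_S(x)|$. By \cite{K1}, a maximal subgroup $M\ne S$ of $G$ of order divisible by $p$ has $R_p(M)=1$, or is a torus normalizer with a normal Sylow $p$-subgroup. By (M2), $y\in O_p(\gen{x',y})$ for all $x'\in X$ and all $y\in S$ of order $p$. This contradicts Lemma \ref{normal}.

\case{B.7}\emph{Graph-field automorphisms.}

\case{B.7.1}$S=\Sigma(q)$, where $\Sigma$ is of type $A$, $D$ or $E_6$ and $q=q_0^r$. The standard automorphism $x$ acts nontrivially on $\Sigma(q_0)$. By Lemma \ref{conj}(i), a conjugate acts as a nontrivial inner automorphism on ${}^r\Sigma(q_0)$. If $p\ge5$, then (F1) and (F2) show that $p$ divides the order of one of these two groups. If $p\le3$, we reduce to ${}^r\Sigma(q_0)$, unless $S=\LL_3(4)$, where we reduce to $\LL_3(2)$.

\case{B.7.2}$S=\Sp_4(2^a)$, $F_4(2^a)$ or $G_2(3^a)$, with $a$ odd and $r=2$. Here $C_S(x)$ is a Suzuki or Ree group. We reduce to its socle by Lemma \ref{conj}(i), except in three cases.

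If $S=G_2(3^a)$ and $p=2$, then $x$ induces an outer involution on $G_2(3)$. The unique class of such involutions meets $\PGL_2(13)$, and we reduce to $\LL_2(13)$. If $S=\Sp_4(2^a)$ and $p=3$, then $x$ acts on $\Sp_4(2)'$ as an element of $\PGL_2(9)$, and we reduce to $A_6$.

In the last case $p\ge5$, and either $S=\Sp_4(q)$ with $p\mid q+1$, or $S=F_4(q)$ with $p\mid q^2+q+1$. Then $p\nmid|C_S(x)|$. By \cite[Table 8.14]{BHR} and \cite{CST}, a maximal subgroup $M\ne S$ of order divisible by $p$ again has $R_p(M)=1$ or a normal Sylow $p$-subgroup. We conclude as in (B.6.4).

\case{C}\emph{Sporadic groups.} We use the lists of maximal subgroups in \cite{Atlas,Wil,DLP}. For the $26$ sporadic groups they show the following.

\smallskip
(F3) Let $s\ge5$ be a prime dividing $|S|$ exactly once. An $s$-solvable maximal subgroup of $G$ of order divisible by $s$ is $s$-nilpotent or has a normal subgroup of order $s$. The only exceptions are $2^3{:}7{:}3$ in $J_1$ with $s=7$, and the normalizer of $3^4$ when $S=O'N$ and $s=5$.

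\smallskip
In (C.1)--(C.3), $S$ is not the Tits group.

\case{C.1}Neither $p^2$ nor $r^2$ divides $|S|$. Apply Lemma \ref{BG}(ii).

\case{C.2}$p^2\nmid|S|$ and $r^2\mid|S|$. If $p=3$, then $S=J_1$ and $r=2$, and we reduce to $\LL_2(11)$. If $p\ge5$, then (M2), (M3) and (F3) contradict Lemma \ref{cyc}, unless $x$ lies in one of the two exceptional subgroups. For $O'N$ this means $r\le3$, and we reduce to $J_1$, using Lemma \ref{conj}(ii) if $x$ is outer. In $J_1$, an element of order $7$ lies in just three maximal subgroups, of orders $42$, $168$ and $168$, whereas $|X|=1463$.

\case{C.3}$p^2\mid|S|$ and $r^2\nmid|S|$. Then $p$ is odd, $r\ge5$ and $G=S$. If $S=O'N$ and $r=5$, we reduce to $J_1$. If $S=Ru$, $p=3$ and $r\in\{7,13\}$, we reduce to $\LL_2(13)$. Otherwise we interchange the roles of $p$ and $r$.

Let $y$ have order $p$, and take $M$ as in (M2). If $M$ is $r$-solvable, then by (F3), $y$ normalizes $\gen x$ or lies in $O_{r'}(M)$. If not, $x$ acts nontrivially on a simple chief factor $T$ of $M$ of order divisible by $r$, and $p\nmid|T|$ by (M1). For $p^2\mid|S|$, the only maximal subgroup inducing a coprime automorphism of order $p$ on a nonabelian simple chief factor is $(2^2\times\Sz(8)){:}3$ in $Ru$. So $y$ centralizes $T$, and $y\in O_{r'}(M)$. This contradicts Lemma \ref{cyc}, applied to the prime $r$ and the class $y^S$.

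\case{C.4}Both $p^2$ and $r^2$ divide $|S|$. For $J_1$ the pair is exceptional. For the other groups we use Table \ref{tab}. Each listed class meets the subgroup named before it in an element acting nontrivially, and not exceptionally, on a nonabelian composition factor of order divisible by $p$. A number stands for all classes of $S$ of that order, and ``out'' for all outer involutions.

\begin{table}[ht]
\small
\begin{tabular}{l|p{13cm}}
$M_{11}$&$A_6$: 2, 3\\
$M_{12}$&$M_{11}$: 2B, 3A;\quad $\LL_2(11)$: 3B;\quad $\PGL_2(9)$: 2A;\quad $\PGL_2(11)$: out\\
$M_{22}$&$A_7$: 2, 3;\quad $\LL_3(4){:}2$ or $\PGL_2(11)$: out\\
$M_{23}$&$M_{22}$: 2, 3\\
$M_{24}$&$M_{23}$: 2A, 3A;\quad $\LL_2(23)$: 2B, 3B\\
$J_2$&$3.\PGL_2(9)$: 2, 3B;\quad $A_5\times D_{10}$: 3A, 5C, 5D;\quad $A_4\times A_5$: 5A, 5B;\newline $\UU_3(3){:}2$: out ($p\le3$);\quad $S_5$: out ($p=5$)\\
$J_3$&$\LL_2(17)$: 2, 3B;\quad $\LL_2(16)$: 3A;\quad $2\times\LL_2(17)$: out\\
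$J_4$&$\UU_3(11){:}2$: 2, 3, 11\\
$HS$&$\UU_3(5){:}2$: 2, 3, 5;\quad $M_{22}{:}2$: out\\
$McL$&$\UU_4(3)$: 2, 3;\quad $\UU_3(5)$: 5;\quad $2\times M_{11}$: out\\
$Suz$&$G_2(4)$: 2, 3A, 5;\quad $3.\UU_4(3)$: 3B, 3C;\quad $2\times J_2{:}2$ or $2\times M_{12}{:}2$: out\\
$Co_3$&$McL{:}2$: 2, 3A, 3B, 5;\quad $3^5{:}(2\times M_{11})$: 3C\\
$Co_2$&$\UU_6(2){:}2$: 2;\quad $McL$: 3, 5\\
$Co_1$&$Co_3$: 2A, 2C, 3B--3D, 5B, 5C, 7B;\quad $A_9$: 2B, 3A, 5A;\quad $J_2$: 7A\\
$He$&$2^2.\LL_3(4).S_3$: 2B, 3, 5;\quad $3.A_7$: 2A, 7C;\newline $7^2{:}\SL_2(7)$: 7A, 7B, 7D, 7E ($p\ne5$);\quad $2\times3.A_7$: out\\
$HN$&$2.HS.2$: 2;\quad $2.HS.2$ or $2^{1+8}.(A_5\times A_5).2$: 3, 5;\quad $S_{12}$: out\\
$Th$&${}^3D_4(2)$: 2 ($p\ne5$);\quad $A_6$: 2 ($p=5$);\quad $2^{1+8}.A_9$: 3, 5, 7\\
$Fi_{22}$&$S_{10}$: 2, 5;\quad $\Omega_7(3)$: 3;\quad $2^{10}{:}M_{22}{:}2$: out\\
$Fi_{23}$&$S_{12}$: 2;\quad $\mathrm P\Omega_8^+(3){:}S_3$: 3, 5\\
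$Fi_{24}'$&$Fi_{23}$: 2, 3A--3D;\quad $He$: 3E, 5, 7;\quad $2\times Fi_{23}$: out\\
$B$&$2.{}^2E_6(2){:}2$: 2;\quad $Fi_{23}$: 3, 7;\quad $HN$: 5\\
$M$&$2.B$: 2;\quad $2.B$ or $2^{1+24}.Co_1$: 3, 5, 7, 11, 13\\
$Ly$&$G_2(5)$: 2, 5;\quad $2.A_{11}$: 3\\
$Ru$&$\UU_3(5)$: 2A, 3, 5;\quad $\LL_2(29)$: 2B ($p$ odd);\quad $\PGL_2(13)$: 2B ($p=2$)\\
$O'N$&$\LL_3(7)$: 2, 3, 7;\quad $2\times J_1$: out ($p$ odd);\quad $\PGL_2(7)$: out ($p=2$)\\
${}^2F_4(2)'$&$\PGL_2(9)$: 2A;\quad $\LL_2(25)$: 2B, 3, 5, 13
\end{tabular}
\medskip
\caption{Reductions for the sporadic groups}\label{tab}
\end{table}

The entries are read from the centralizer orders, power maps and permutation characters in \cite{Atlas}. Most of them follow from one of three observations. The subgroup may contain a Sylow $r$-subgroup. An element of odd order whose centralizer has even order lies in an involution centralizer. Finally, by the $Z^*$-theorem an involution commutes with another of its conjugates.

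Two cases are not covered by the table. They are $S=He$ with $(r,p)=(7,5)$, and the Tits group with $p=13$. In both, every maximal subgroup $M$ of order divisible by $p$ has $r\nmid|R_p(M)|$, contrary to (M2).

This completes the proof of Theorem \ref{AS}, and with it the proofs of Theorems \ref{T1} and \ref{T2}.\qed

\end{document}
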